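\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mf}{\mathfrak}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title{The Topological Entropy of \\ Affine Maps of Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Patr\~ao proved that the topological entropy of an endomorphism of a Lie group is that of its restriction to a central torus. We extend this theorem to affine maps $f$ of connected homogeneous spaces $X=G/H$, with no assumption of compactness, finite volume or invertibility. If $\pi_1(X)$ has no nonabelian free subgroup, we prove that
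\[
h(f)=\max_{x}\ \lim_{f^n(x)\to x}\ \frac1n\, m(f^n_\#)
\]
where $x$ runs over the recurrent points, $f^n_\#$ is the endomorphism of $\pi_1(X,x)$ induced by $f^n$, and $m$ is the logarithmic Mahler measure. If $\pi_1(X)$ is virtually nilpotent and $f$ has a recurrent point, this becomes $h(f)=m(f_*)$, and the case $X=G$ gives Patr\~ao's formula. For an arbitrary $X$, we show that exactly one more term appears, namely the entropy of a translation on the quotient of a semisimple group by a Zariski dense discrete subgroup. The proofs rest on the fact that the entropy of every ergodic measure is the growth rate of the number of homotopy classes of its typical orbit segments.
\end{abstract}

\noindent \textit{AMS 2020 subject classification}: Primary: 37B40, 37A17; Secondary: 37A35, 22F30, 22E40.

\noindent \textit{Key words:} Topological entropy, affine maps, homogeneous spaces, fundamental group.

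\section{Introduction}

For a linear map $B$, write
\[
m(B)=\sum_{|\lambda|>1}\log|\lambda|
\]
where the eigenvalues $\lambda$ are counted with multiplicity. Bowen \cite{bowen} obtained the value $m(d\phi)$ for the entropy of two kinds of maps: an endomorphism $\phi$ of a connected Lie group with an invariant distance, and the associated affine maps of its compact quotients by discrete subgroups. On a noncompact space, Bowen's entropy depends on the distance and may be invisible to invariant measures. The topological entropy $h(f)$ of \cite{patrao-vp,cp-vp} depends on no distance and satisfies the variational principle
\begin{equation}\label{eq-vp}
h(f)=\sup_\mu h_\mu(f)
\end{equation}
where $\mu$ runs over the invariant probability measures, and $h(f)=0$ if there are none. After the nilpotent and reductive cases were settled in \cite{cp-endo,cp-vp}, Patr\~ao \cite{patrao} proved that every continuous endomorphism of a Lie group satisfies
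\begin{equation}\label{eq-patrao}
h(\phi)=h\left(\phi|_{T(G_\phi)}\right)
\end{equation}
Here $G_\phi$ is the largest connected subgroup mapped onto itself, and $T(G_\phi)$ is its largest central torus.

We consider the same problem for the second kind of maps, on all homogeneous spaces. Let a connected Lie group $G$ act transitively on $X=G/H$, where $H$ is any closed subgroup. A map $f:X\to X$ is \emph{affine} if $f(gx)=\phi(g)f(x)$ for some continuous endomorphism $\phi$ of $G$. Two examples indicate what should replace the central torus. First let $G=\mathrm{SL}(2,\R)$, let $H$ consist of the integer upper triangular unipotent matrices, and let $f$ be induced by conjugation by $\mathrm{diag}(\sqrt2,1/\sqrt2)$. The center of $G$ is finite, but $f$ doubles a closed horocycle and so has positive entropy. This is recorded by the action of $f$ on $\pi_1(X)=\Z^2$, whose eigenvalues are $2$ and $1$. Next let $f$ be the time $t$ map of the suspension of $B=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, which is a translation of a solvmanifold. It is homotopic to the identity and has entropy $|t|m(B)$. However, when $f^n(x)$ is close to $x$, we can join these points by a short path and get from $f^n$ an endomorphism $f^n_\#$ of $\pi_1(X,x)$. It acts on the subgroup $\Z^2$ as $B^k$, with $|k|$ close to $n|t|$, so the fundamental group again records the entropy.

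Our main result says that this is the general rule. If $\pi_1(X)$ has no nonabelian free subgroup, then it is virtually polycyclic, the number $m$ is defined for its endomorphisms, and
\begin{equation}\label{eq-main}
h(f)=\max_{x \text{ recurrent}}\ \lim_{f^n(x)\to x}\ \frac1n\, m(f^n_\#)
\end{equation}
Moreover, $h(f)$ is a partial sum of Bowen's sum $m(d\phi)$, and it is attained by a measure of compact support as soon as there is a recurrent point (see Theorem \ref{thm-main}). The hypothesis holds whenever $H/H_0$ is virtually solvable, whatever $G$ is, and in particular for all solvmanifolds. When $\pi_1(X)$ is virtually nilpotent and there is a recurrent point, we get the homotopy invariant formula
\[
h(f)=m(f_*)
\]
(see Corollary \ref{cor-nilpotent}). This was known for compact infra-nilmanifolds (see Marzantowicz and Przytycki \cite{mp}). For $X=G$ it gives a new proof of (\ref{eq-patrao}), together with its extension to affine maps (see Corollary \ref{cor-groups}).

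The hypothesis on $\pi_1(X)$ cannot simply be dropped. If $\Lambda\subset\mathrm{PSL}(2,\R)$ is a Schottky group of infinite covolume, the time one map of the geodesic flow on $\mathrm{PSL}(2,\R)/\Lambda$ has entropy equal to the critical exponent of $\Lambda$ (see \cite{op}). This lies strictly between $0$ and $1$, which are the only partial sums of $m(d\phi)$. We prove that translations of this type are the only other source of entropy. For every $X$, after a reduction to surjective $\phi$, we have that
\begin{equation}\label{eq-general}
h(f)=\sup_{x,\nu}\left(\lim_{f^n(x)\to x}\frac1n\, m(f^n_\#|_R)+h_\nu(s)\right)
\end{equation}
Here $R$ is the largest virtually solvable normal subgroup of $\pi_1(X)$, and $s$ is a translation, attached to the recurrent point $x$, of a space $K\backslash S/\Lambda$ with $S$ semisimple, $K$ compact and $\Lambda$ discrete and Zariski dense (see Theorem \ref{thm-general}). The measure $\nu$ runs over the ergodic measures of $s$ that lift to $X$. We do not characterize these measures, so (\ref{eq-general}) is an exact reduction rather than a closed formula like (\ref{eq-main}).

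There are two main difficulties. The first is to bound the entropy from above. In \cite{patrao} this is done by excluding Li--Yorke pairs on $G/T(G)$, a method that can only show that an entropy vanishes. We prove instead that two orbit segments in the universal cover which are close at both ends are close all along, provided that one of them lies over a recurrent point. It follows that, on every homogeneous space, $h_\mu(f)$ is the growth rate of the number of homotopy classes of typical orbit segments (see Theorem \ref{thm-homotopy}). For continuous maps of compact manifolds, the fundamental group gives in general only lower bounds \cite{bowen-pi}. The counting part of our argument uses ideas of Katok \cite{katok} and Ma\~n\'e \cite{mane}. The second difficulty is that $H$ need be neither discrete nor large in $G$, so the radicals of $G$ are of no help. We use the Zariski closure of the isotropy group, in the spirit of Dani's proof of the Borel density theorem \cite{dani}, to fiber $X$ by compact nilmanifolds. These play the role of the cosets of the central torus.

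Section \ref{preliminaries} contains the background material. The fibration and the pair $(S,\Lambda)$ are built in Section \ref{fibration}, and their properties at recurrent points are studied in Section \ref{recurrent}. Homotopy classes are counted in Section \ref{homotopy}. The formulas (\ref{eq-main}) and (\ref{eq-general}) are proved in Section \ref{topological}.

\section{Preliminaries on Lie theory and recurrence}\label{preliminaries}

This section fixes the notation and states the known results that we use. Lie groups are second countable. Their Lie algebras are denoted by the corresponding gothic letters, and their identity components by the subscript $0$. Invariant measures are Borel probability measures, and the reader may take (\ref{eq-vp}) as the definition of $h(f)$. A point $x$ is \emph{recurrent} if $f^n(x)\to x$ along some sequence $n\to\infty$, called a \emph{return sequence}. Almost every point of an invariant measure is recurrent, and an ergodic measure is carried by the orbit closure of a recurrent point.

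For the following statements, see \cite[5.1 and 7.9]{borel} for (a), \cite[Chapter II and Theorems 8.16 and 8.24]{raghunathan} for (b), (c) and (d), \cite{mostow,hn} for (e), and \cite{tits} for (f).

\begin{theorem}\label{classical}
\begin{enumerate}
\item[(a)] (Chevalley) A Zariski closed subgroup of a real linear algebraic group is the stabilizer of a line in a rational representation. A linear Lie algebra and its algebraic hull have the same derived algebra.
\item[(b)] (Malcev) A discrete subgroup of a simply connected nilpotent Lie group is cocompact in the smallest connected Lie subgroup containing it. It meets each term of the lower central series of that subgroup cocompactly.
\item[(c)] (Zassenhaus) A Lie group has an identity neighborhood whose intersection with any discrete subgroup lies in a connected nilpotent Lie subgroup.
\item[(d)] (Auslander) Project a closed subgroup with solvable identity component to the quotient of the ambient Lie group by a closed connected solvable normal subgroup. Then the closure of the image has solvable identity component.
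\item[(e)] A discrete solvable subgroup of a connected Lie group is finitely generated.
\item[(f)] (Tits) A real linear group without nonabelian free subgroups is virtually solvable.
\end{enumerate}
\end{theorem}

An invertible real matrix has a Jordan decomposition $B=B_eB_hB_u$ into commuting factors, where $B_e$ lies in a compact group, $B_h$ is diagonalizable with positive eigenvalues and $B_u$ is unipotent. Rational representations preserve this decomposition. A real algebraic group has finitely many components. If it contains $B$, then it contains $B_e$, $B_h^t$ and $B_u^t$ for $t\in\R$, and a positive power of $B$ lies on one of its one-parameter subgroups. The next lemma is well known (see \cite{dani} and \cite[Chapter 1]{furstenberg}).

\begin{lemma}\label{lem-recurrence}
\begin{enumerate}
\item[(a)] A line that is recurrent under $B$ is fixed by $B_h$ and $B_u$. Hence, if $P$ is Zariski closed in a real algebraic group $E$ and the point $P\in E/P$ is recurrent under $B\in E$, then $B_h^t,B_u^t\in P$ for all $t$.
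\item[(b)] Let a compact group $K$ act on a metrizable space, commuting with a continuous map $f$. If the $\omega$-limit set $\omega(y)$ meets $Ky$, then $y$ is recurrent.
\end{enumerate}
\end{lemma}
\begin{proof}
For any line $\ell$, the lines $(B_hB_u)^n\ell$ converge to a line fixed by $B_h$ and $B_u$. The limit points of $B_e^n$ commute with both maps, so every limit point of $B^n\ell$ is fixed by them. With Theorem \ref{classical}(a), this gives (a). For (b), the set $\{k\in K: ky\in\omega(y)\}$ is a nonempty closed subsemigroup of a compact group, and so it contains the identity.
\end{proof}

Let $\theta$ be an endomorphism of a virtually polycyclic group $\Gamma$. For suitable $k$, the $k$-th powers generate a fully invariant polycyclic subgroup of finite index. Its derived series gives a subnormal series of $\Gamma$ whose terms are mapped into themselves by $\theta$ and whose factors are finite or finitely generated abelian. For any series with these properties, let $m(\theta)$ be the sum of the numbers $m(B)$, where $B$ runs over the linear maps induced on the abelian factors tensored with $\R$. Refining the series does not change this sum. By Schreier's refinement theorem for groups with operators, it does not depend on the series. We call it the \emph{logarithmic Mahler measure} of $\theta$. It is additive in extensions, and $m(\theta^n)=nm(\theta)$.

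\begin{lemma}\label{lem-mahler}
If a $\theta$-invariant subgroup $\Gamma'$ has finite index or contains $\theta(\Gamma)$, then $m(\theta|_{\Gamma'})=m(\theta)$. If $\Gamma$ is virtually nilpotent, then composing $\theta$ with an inner automorphism does not change $m(\theta)$.
\end{lemma}
\begin{proof}
Intersect a series of $\Gamma$ with $\Gamma'$. Each new factor is a subgroup of the old one which has finite index or contains the image of $\theta$, so the nonzero eigenvalues are the same. For the second assertion, use the lower central series of a fully invariant nilpotent subgroup of finite index. On each factor, $\Gamma$ acts through a finite group, and the $n$-th powers of the two endomorphisms differ by an element of that group. This suffices, since $e^{m(B)}$ is the spectral radius of $B$ on the exterior algebra.
\end{proof}

We end the section with the reduction to surjective endomorphisms, as done for groups in \cite{cp-vp}. Let $f$ be an affine map of $X=G/H$ and put $d=\dim G$. The differential of $\phi$ is bijective on the Lie algebra of the connected Lie subgroup $G_\phi=\phi^d(G)$. The set $X_\phi=f^d(X)$ is a single $G_\phi$-orbit, and we give it the manifold structure of an orbit. Then $f$ restricts to an affine map $f_\phi$ of $X_\phi$. Its endomorphism is surjective, so $f_\phi$ is a covering map.

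\begin{lemma}\label{lem-reduction}
The inclusion $i:X_\phi\to X$ is injective on fundamental groups and identifies the invariant measures of $f_\phi$ and $f$, preserving entropy. If $\pi_1(X)$ is virtually polycyclic, then $i$ is a closed embedding.
\end{lemma}
\begin{proof}
The map $f^d:X\to X_\phi$ is continuous, being equivariant, and $f^d\circ i=f_\phi^d$ is a covering map. Hence $i_*$ is injective. Every invariant measure gives full mass to the $\sigma$-compact set $f^d(X)$, and $i$ is a Borel isomorphism onto this set. An injective endomorphism of a virtually polycyclic group has image of finite index, by comparison of Hirsch lengths. In that case $f^d\circ i$ is a finite covering, so $i$ is proper.
\end{proof}

\section{Nilmanifold fibration}\label{fibration}

In this section, we attach to an affine map a fibration by compact nilmanifolds and a discrete subgroup of a semisimple group. From now on, except in the statements of the theorems and corollaries, \emph{$G$ is simply connected and $\phi$ is an automorphism}. Lemma \ref{lem-reduction} and passage to the universal cover of the group lead to this case. We identify $\Aut(G)$ with the algebraic group $\Aut(\mf g)$, so that $\Ad(g)$ is also conjugation by $g$.

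Fix a point $o\in X$ with stabilizer $H$, and write $f(o)=g_1o$ and $\psi=\Ad(g_1)^{-1}\phi$. Then $\psi(H)\subset H$ and $\psi(H_0)=H_0$. With $g_n=\phi^{n-1}(g_1)\cdots\phi(g_1)g_1$, we have that
\begin{equation}\label{eq-iterates}
f^n(go)=\phi^n(g)g_no \qquad\mbox{and}\qquad \Ad(\phi^n(g)g_n)=\phi^n\Ad(g)\psi^{-n}
\end{equation}
Let $P\subset\Aut(\mf g)$ be the Zariski closure of the group generated by $\Ad(H)$ and $\psi$. It preserves $\mf h$. Hence the closed subgroup $M=\Ad^{-1}(P)$ of $G$ normalizes $H_0$, and $P$ acts by automorphisms on the Lie group
\[
L=M/H_0
\]
This group contains $\Gamma=H/H_0=\pi_1(X,o)$ as a discrete subgroup. Let $L_1=\Ad^{-1}(P_0)/H_0$, which is open, normal and of finite index in $L$. Let $W$ be the nilpotent radical of $L$, a closed connected subgroup.

Put $\mf s=\mf l/\rad(\mf l)$, and denote by $\beta$ the actions of both $P$ and $L$ on $\mf s$. Then $S=\beta(P)$ is an open subgroup of $\Aut(\mf s)$, and the group $\Lambda$ generated by $\beta(\Gamma)$ and $\beta(\psi)$ is Zariski dense in $S$. Finally, put
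\[
R=\Gamma\cap\ker\beta, \qquad R_1=R\cap L_1, \qquad \Delta=\Gamma\cap W
\]
These are $\psi$-invariant normal subgroups of $\Gamma$, with $\Delta\subset R_1\subset R$. Replacing $o$ by $go$ conjugates all the objects of this section by $g$.

\begin{proposition}\label{prop-radical}
\begin{enumerate}
\item[(a)] If $p\in P_0$ and $\gamma\in R_1$, then $p(\gamma)\gamma^{-1}\in W$. In particular, if also $p(\Gamma)\subset\Gamma$, then $p$ acts trivially on $R_1/\Delta$.
\item[(b)] The Zariski closure of $\beta(\Gamma\cap L_0)$ contains $S_0$.
\item[(c)] The group $R$ is virtually polycyclic and is the largest virtually solvable normal subgroup of $\Gamma$. If $\Gamma$ has no nonabelian free subgroup, then $S$ is trivial and $R=\Gamma$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) A power of $\psi$ is $e^D$ for a derivation $D$, so $\mf p$ lies in the algebraic hull of $\ad(\mf g)+\R D$. By Theorem \ref{classical}(a), $[\mf p,\mf p]\subset\ad(\mf g)\cap\mf p=\ad(\mf m)$. Let $Q$ be the image of $P_0$ in $\mathrm{GL}(\mf l)$, and let $\mf k$ be the kernel of the surjection $\mf q\to\ad(\mf s)$. Then $[\mf k,\mf k]\subset\ad(\mf l)\cap\mf k=\ad(\rad(\mf l))$, so $\mf k$ is the solvable radical of $\mf q$. Thus $[\mf q,\mf k]$ consists of nilpotent maps, and $E=\exp[\mf q,\mf k]$ is a closed normal subgroup of $Q$. The Lie algebra of the connected group $Q/E$ is the direct sum of its center and a copy of $\mf s$. Hence an element of $Q$ that acts trivially on $\mf s$ is central modulo $E$.

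It follows that $p\mapsto p(\gamma)\gamma^{-1}$ maps $P_0$ continuously into the closed subgroup $\{l\in L:\Ad_{\mf l}(l)\in E\}$, and so into its identity component. The Lie algebra of this subgroup is an ideal of $\mf l$ made of $\ad$-nilpotent elements, so it is contained in $\mf w$.

(b) The group $G$ acts transitively on $\Ad(G)P_0/P_0$ with stabilizer $\Ad^{-1}(P_0)$. Thus $L_1/L_0$ is the fundamental group of a quotient of a connected Lie group by a connected closed subgroup, and therefore it is finitely generated and abelian. The Zariski closure of $\beta(\Gamma)$ is mapped into itself, hence onto itself, by conjugation by $\beta(\psi)$. So it contains the commutators of $\Lambda$, hence those of $S$, hence the perfect group $S_0$. This property passes to subgroups of finite index and to commutator subgroups, and the commutator subgroup of $\Gamma\cap L_1$ lies in $L_0$.

(c) By (a), $R_1/\Delta$ is abelian, so $R_1$ is solvable. By Theorem \ref{classical}(e), the nilpotent group $\Delta$ and the group $R_1\cap L_0$ are finitely generated. So is $R_1$, because $L_1/L_0$ is finitely generated abelian. Thus $R_1$ is polycyclic. If $R'$ is a virtually solvable normal subgroup of $\Gamma$, then by (b) the Zariski closure of $\beta(R')$ is normalized by $S_0$. Its Lie algebra is a solvable ideal, so it is finite. It is then centralized by $S_0$, and hence trivial. The last assertion follows from (b) and Theorem \ref{classical}(f).
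\end{proof}

The next result is a variant of the usual application of Auslander's theorem to Zariski dense subgroups.

\begin{proposition}\label{prop-discrete}
The subgroup $\Lambda$ of $S$ is discrete.
\end{proposition}
\begin{proof}
The group $\Gamma_\infty=\bigcup_{n\ge0}\psi^{-n}(\Gamma)$ is an increasing union of discrete subgroups of $L$, and it is preserved by $\Ad(H)$ and $\psi^{\pm1}$. By Theorem \ref{classical}(c), its elements near the identity generate a nilpotent group of class at most $\dim L$. Hence its closure has nilpotent identity component. Let $L'$ be the quotient of $L$ by its connected solvable radical, and let $\Gamma'$ be the image of $\Gamma_\infty$ in $L'$. By Theorem \ref{classical}(d), the Lie algebra of the closure of $\Gamma'$ is a solvable subalgebra of $\mf s$. It is $\Lambda$-invariant, so it is an ideal and vanishes. Thus $\Gamma'$ is discrete.

Let $\lambda_n\in\Lambda$ tend to the identity. Each $\lambda_n$ is the differential of an automorphism of $L'_0$ preserving $\Gamma'\cap L'_0$, and these automorphisms tend pointwise to the identity. So, for each $\gamma\in\Gamma\cap L_0$, the maps $\lambda_n$ eventually commute with $\beta(\gamma)$. Finitely many $\beta(\gamma)$ span the same space of matrices as all of them. By Proposition \ref{prop-radical}(b), $\lambda_n$ eventually centralizes $S_0$, and then $\lambda_n=1$.
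\end{proof}

We now define the fibration. The maximal compact subgroup $T$ of $W$ is a central torus, and $W/T$ is simply connected. The connected group $P_0$ acts trivially on $T$. Let $U/T$ be the smallest connected Lie subgroup of $W/T$ containing the discrete group $\Delta T/T$. Denote by $H'$ and $J$ the preimages in $M$ of $U\Gamma$ and $UR_1$.

\begin{proposition}\label{prop-fibration}
The set $H'$ is a closed subgroup, with $H'_0/H_0=U$ and $H'/H'_0=\Gamma/\Delta$, and $P$ preserves $U$. The fibers of $\pi:X\to X'=G/H'$ are copies of the compact nilmanifold $U/\Delta$, and $f$ induces an affine map $f'$ of $X'$. The subgroup $J$ is open and normal in $H'$, with $H'/J=\Gamma/R_1$ and $\psi(J)=J$.
\end{proposition}
\begin{proof}
By minimality, an automorphism of $W$ that maps $\Delta$ into itself maps $U$ into itself, and so onto itself. This applies to $\Ad(H)$ and $\psi$. By Zariski density, $P$ preserves $\mf u$ and hence $U$. By Theorem \ref{classical}(b), $\Delta=U\cap\Gamma$ is cocompact in $U$. So the group $U\Gamma$ is closed, and $U$, which has countable index in it, is its identity component. We have $\psi(H')\subset H'$ and $\psi(J)\subset J$. A power of $\psi$ lies in $P_0$, and by Proposition \ref{prop-radical}(a) it acts trivially on $J/J_0=R_1/\Delta$. Hence $\psi(J)=J$. The remaining assertions are immediate.
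\end{proof}

\section{Recurrent points}\label{recurrent}

Throughout this section, the base point $o$ is recurrent. Let $\phi=\phi_e\phi_h\phi_u$ be the Jordan decomposition, and let $C$ be the compact abelian group generated topologically by $\phi_e$. Fix a $C$-invariant inner product on $\mf g$. By (\ref{eq-iterates}), the continuous map
\[
\xi:X\to\Aut(\mf g)/P, \qquad \xi(go)=\Ad(g)P
\]
satisfies $\xi(f(x))=\phi\,\xi(x)$. By Lemma \ref{lem-recurrence}(a), $\phi_h^t$ and $\phi_u^t$ lie in $P_0$ for all $t$. Therefore
\[
X_o=\xi^{-1}(CP/P)
\]
is a closed set which contains $o$, is mapped into itself by $f$, and is a union of fibers of $\pi$.

Along a return sequence, write $f^n(o)=\epsilon_no$ with $\epsilon_n\to1$ in $G$. Joining $f^n(o)$ to $o$ inside a fixed simply connected neighborhood, we get from $f^n$ an endomorphism $f^n_\#$ of $\Gamma$. It is the one induced by the map $\epsilon_n^{-1}f^n$, which fixes $o$, and so by the automorphism
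\begin{equation}\label{eq-theta}
\theta_n=\Ad(\epsilon_n)^{-1}\phi^n=q_n(\phi_h\phi_u)^n, \qquad\mbox{where}\qquad q_n=\Ad(\epsilon_n)^{-1}\phi_e^n
\end{equation}
Since $\epsilon_n^{-1}g_n\in H$, we have $\theta_n\in\Ad(H)\psi^n$. Thus $\theta_n$ and $q_n$ belong to $P$, and the limit points of the bounded sequence $q_n$ belong to $C\cap P$. Our first result computes the limit in (\ref{eq-main}) and (\ref{eq-general}).

\begin{proposition}\label{prop-limit}
Along every return sequence, $\frac1n m(f^n_\#|_R)$ converges to
\[
m_f(o):=m(\phi_h|_{\mf u})
\]
This number is a partial sum of $m(d\phi)$.
\end{proposition}
\begin{proof}
The last assertion holds because $\mf u=\mf h'/\mf h$ is a subquotient of $\mf g$. A power of $\theta_n$ lies in $P_0$, and so acts trivially on $R_1/\Delta$ and on $T$. The group $\Delta\cap T$ is finite. By Lemma \ref{lem-mahler} and Theorem \ref{classical}(b),
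\[
m(f^n_\#|_R)=m(\theta_n|_{\Delta T/T})=m(\theta_n|_{\mf u/\mf t})=m(\theta_n|_{\mf u})
\]
The last number is the logarithm of the spectral radius of $\theta_n$ on $\bigwedge\mf u$. By (\ref{eq-theta}), it is at most $nm_f(o)+O(\log n)$.

Let $j$ be the number of eigenvalues of $\phi_h|_{\mf u}$ greater than one. On $\bigwedge^j\mf u$, the eigenvalue $e^{m_f(o)}$ of $\phi_h\phi_u$ is simple and strictly dominant. Hence $e^{-nm_f(o)}(\phi_h\phi_u)^n$ converges there to a projection $\Pi$ onto its eigenline. The compact group $C\cap P$ commutes with $\phi_h\phi_u$, so it acts on this line by $\pm1$. Thus the limit points of $e^{-nm_f(o)}\theta_n$ on $\bigwedge^j\mf u$ are among $\pm\Pi$, and $m(\theta_n|_{\mf u})\ge nm_f(o)-o(1)$.
\end{proof}

Write $\mf g=\mf g^-\oplus\mf g^c\oplus\mf g^+$, according to whether the eigenvalues of $\phi_h$ are smaller than, equal to or greater than one. Let $G^-$, $G^c$ and $G^+$ be the corresponding connected subgroups. The algebras $\mf g^\pm$ are nilpotent, so $G^\pm=\exp\mf g^\pm$. We call a subgroup of $G$ \emph{split} if, whenever it contains a product $g^-g^cg^+$ of elements of these three groups, it contains $g^+$. For algebraic subgroups invariant under $\phi_h$, this is a familiar property of the big cell (compare \cite[Proposition 2.1.8]{cgp}). The following is the key technical result of the paper.

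\begin{proposition}\label{prop-split}
The subgroups $H_0$ and $J$ are split.
\end{proposition}
\begin{proof}
Let $g=g^-g^cg^+\in M$, with $g^\pm=\exp Y^\pm$. Take a rational representation of $\Aut(\mf g)$ in which $P$ is the stabilizer of a line $\R v$, and let $G$ act through $\Ad$. Then $\phi_hv=\lambda v$ for some $\lambda>0$. The algebra $\mf g^+$ raises the eigenvalues of $\phi_h$, the algebra $\mf g^-$ lowers them, and $G^c$ preserves the eigenspaces. The vector $g^+v-v$ has only components with eigenvalue greater than $\lambda$. But $g^+v$ is a multiple of $(g^c)^{-1}(g^-)^{-1}v$, which has no such components. So $g^+v=v$. Now $g^cv$ is a multiple of $(g^-)^{-1}v$, which gives $g^-v=v$ in the same way. Since $Y^\pm$ act nilpotently, $Y^\pm v=0$. Hence $Y^\pm\in\mf m$ and $g^c\in M$. Write $l=l^-l^cl^+$ for the image of $g$ in $L$, with $l^\pm=\exp Z^\pm$, where $Z^\pm$ is the image of $Y^\pm$. The element $l^c$ is fixed by all $\phi_h^t$.

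Suppose that $g\in H_0$, that is, $l=1$. With respect to the eigenspaces of $\phi_h$ in $\mf l$, the maps $\Ad(l^\pm)$ are block unitriangular of opposite types and $\Ad(l^c)$ is block diagonal. Their product is the identity, so all three are the identity. Thus $Z^\pm$ are central in $\mf l$, and $Z=Z^-+Z^+$ satisfies $\exp Z=(l^c)^{-1}$. It follows that $\exp(\phi_h^tZ-Z)=1$ for all $t$. For small $t$ this gives $\phi_h^tZ=Z$, so $Z^\pm=0$ and $g^+\in H_0$.

Suppose now that $g\in J$, that is, $l\in UR_1$. Then $\beta(l)=1$, and the same block argument in $\mf s$ shows that $Z^\pm\in\rad(\mf l)$. The derivation $\log\phi_h$ maps $\rad(\mf l)$ into $\mf w$ and is invertible on its contracted and expanded subspaces. So $Z^\pm\in\mf w$. Put $B=\phi_h\phi_u$ and
\[
w=(l^c)^{-1}l=w^-l^+, \qquad w_1=(l^c)^{-1}B(l^c)
\]
where $w^-=\exp(\Ad(l^c)^{-1}Z^-)$. Then $w\in W$. By Proposition \ref{prop-radical}(a), $P_0$ preserves the coset $lW=l^cW$, so $w_1\in W$. Moreover, $w_1$ is fixed by $\phi_h$.

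By Lemma \ref{lem-recurrence}(b), applied to $C\times X$, there is a return sequence with $\phi_e^n\to1$. Along it, $q_n\to1$, so $\theta_n\in P_0$ for large $n$. Proposition \ref{prop-radical}(a) then gives $\theta_n(l)\in lU$, that is,
\begin{equation}\label{eq-coset}
B^n(l)\in q_n^{-1}(l)\,U
\end{equation}
Let $A$ be the group of automorphisms of $W/T$ preserving $U/T$. By Theorem \ref{classical}(a), $(U/T)\rtimes A$ is the stabilizer of a line $\R e$ in a rational representation of $(W/T)\rtimes A$. The unipotent group $U/T$ fixes $e$. After twisting by a character of $A$, so does $A$. By (\ref{eq-coset}),
\[
(w_1B)^n\,we=\left((l^c)^{-1}B^n(l)\right)e=\left((l^c)^{-1}q_n^{-1}(l)\right)e\ \longrightarrow\ we
\]
The element $w_1\phi_u$ is unipotent and commutes with $\phi_h$, so $w_1B=\phi_h\cdot(w_1\phi_u)$ is a Jordan decomposition. By Lemma \ref{lem-recurrence}(a), $we$ is fixed by $w_1\phi_u$ and is an eigenvector of $\phi_h$. The convergence above forces the eigenvalue to be one. Hence $l^+e=(w^-)^{-1}we$ has no component with eigenvalue greater than one, while $l^+e-e$ has only such components. So $l^+e=e$, which means that $l^+\in U$ and $g^+\in J$.
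\end{proof}

The rest of the section shows that, in the absence of free subgroups, recurrent orbits stay in compact sets. For flows on solvmanifolds, a related dichotomy between dissipative and conservative behavior is due to Starkov \cite{starkov}. The first step is a lemma whose notation is independent of the preceding one.

\begin{lemma}\label{lem-abelian}
Let $G$ be a simply connected Lie group, $H$ a closed subgroup with $H/H_0$ virtually abelian, and $a=\exp D\in G$. If the point $H\in G/H$ is recurrent under $a$, then its orbit is relatively compact.
\end{lemma}
\begin{proof}
By Ado's theorem, we may assume that $\mf g\subset\mf{gl}(V)$. Let $\rho:G\to\mathrm{GL}(V)$ be the associated representation. By Lemma \ref{lem-recurrence}(b), we may replace $H$ by an open normal subgroup of finite index. So we assume that $\Gamma=H/H_0$ is abelian and that the Zariski closure $E$ of $\rho(H)$ is Zariski connected. The Zariski closure $E'$ of $\rho(H_0)$ then contains all commutators of $E$. As $\mf h$ is an ideal of $\mf e$, the group $\rho(H_0)$ acts trivially on $\mf e/\mf h$, and so does $E'$. Thus $[\mf e',\mf e]\subset\mf h$, and $E$ acts trivially on $\mf e'/\mf h$.

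Let $c_t$ be the elliptic part of $e^{tD}$. The closure $K$ of this one-parameter group is a torus which normalizes $\mf g$ and fixes $D$. Extend $\rho$ to $G\rtimes K$ by the inclusion of $K$, and consider the one-parameter subgroup $b_t=\exp(tD)c_{-t}$ of $G\rtimes K$. By Lemma \ref{lem-recurrence}(b), there is a return sequence with $c_n\to1$. Along it, $b_nH\to H$. Since $\rho(b_1)$ has trivial elliptic part, Lemma \ref{lem-recurrence}(a) shows that all $b_t$ lie in the closed subgroup $Q=\rho^{-1}(E)$ of $G\rtimes K$. This subgroup normalizes $H_0$, and
\[
Z=\left(G\cap\rho^{-1}(E')\right)_0/H_0
\]
is a closed connected central subgroup of $Q/H_0$, by the first paragraph.

Let $b$ be the image of $b_1$ in $Q/H_0$. For $h\in H$, the commutators $[b_t,h]$ form a path in $G\cap\rho^{-1}(E')$ starting at the identity. So $[b,\gamma]\in Z$ for all $\gamma\in\Gamma$. Along the return sequence, write $b^n=\epsilon_n\gamma_n$ with $\gamma_n\in\Gamma$ and $\epsilon_n\to1$. Then
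\[
[b,\gamma]^n=[b^n,\gamma]=[\epsilon_n,\gamma]\longrightarrow 1
\]
so $[b,\gamma]$ lies in the maximal torus $T$ of $Z$. Hence $b$ lies in the normalizer $N$ of the closed subgroup $T\Gamma$. In the locally compact group $N/T\Gamma$, the powers $b^n$ tend to the identity along the return sequence. A cyclic subgroup of a locally compact group is either infinite and discrete or relatively compact, so the second case holds. Thus the points $b_nH$, $n\in\Z$, stay in a compact set, and so do the points $a^nH=c_nb_nH$.
\end{proof}

\begin{proposition}\label{prop-compact}
If $\Gamma$ has no nonabelian free subgroup, then the orbit of the recurrent point $o$ is relatively compact.
\end{proposition}
\begin{proof}
Here $R=\Gamma$, so $J$ has finite index in $H'$. Since $\psi(J)=J$, we get $\psi(H')=H'$, and $f'$ is bijective. Choose $k>0$ such that $\psi^k\in P_0$ and $\phi^k=e^D$ for a derivation $D$. Let $\widehat G=G\rtimes\R$, with $t$ acting as $e^{tD}$, and let $a$ be the element $1$ of the factor $\R$. The closed subgroup $G\rtimes\Z$ acts on $X'$, with $a$ acting as $f'^k$. The stabilizer $\widehat H$ of $\pi(o)$ is generated by $H'$ and $g_k^{-1}a$, and the latter acts on $H'$ as $\psi^k$. By Proposition \ref{prop-radical}(a), $\widehat H/\widehat H_0$ contains the abelian group $(R_1/\Delta)\times\Z$ with finite index.

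The space $X'$ is closed in $\widehat G/\widehat H$. The point $\pi(o)$ is recurrent under $a$, by Lemma \ref{lem-recurrence}(b) applied to $\Z/k\Z\times X'$. By Lemma \ref{lem-abelian}, its orbit under $f'^k$ is relatively compact. The result follows because $\pi$ is proper.
\end{proof}

\section{Homotopy classes}\label{homotopy}

In this section, we compute the entropy of a measure by counting homotopy classes. Let $H_1$ be an open normal subgroup of $H$ with $\psi(H_1)=H_1$. Then $\widetilde X=G/H_1$ is a regular covering of $X$, and its group $H/H_1$ acts on the right, commuting with $G$. The universal covering is the case $H_1=H_0$. The map $F(gH_1)=\phi(g)g_1H_1$ is a bijective affine lift of $f$, with $F(y\gamma)=F(y)\psi(\gamma)$. Given a Borel section $\sigma:X\to\widetilde X$, define $\gamma_n(x)\in H/H_1$ by
\begin{equation}\label{eq-cocycle}
F^n(\sigma(x))=\sigma(f^n(x))\,\gamma_n(x)
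\end{equation}
We think of $\gamma_n(x)$ as the homotopy class of the orbit segment of length $n$. For an invariant measure $\mu$ and $0<\delta<1$, let $\cN_n(\delta)$ be the least cardinality of a set $E$ such that $\mu\{x:\gamma_n(x)\in E\}\ge\delta$.

For small $r>0$, put
\[
B_n(r)=\exp\{Y\in\mf g:\|\phi^kY\|\le r \mbox{ for } 0\le k\le n\}
\]
Since $r$ is small, this is the set of $g$ with $\phi^k(g)\in B_0(r)$ for $0\le k\le n$. It is symmetric, and $B_n(r)B_n(r)\subset B_n(3r)$. A compact subset of $\widetilde X$ is covered by the image of a compact subset of $G$. So it can be divided into $O(r^{-d})$ Borel \emph{pieces of size $r$}, meaning that any two points of a piece differ by an element of $B_0(r)$. The first lemma shows that the two ends of an orbit segment control the rest of it.

\begin{lemma}\label{lem-ends}
Put $r_n=n^{-2d-2}$. For all large $n$, the following holds. If $x\in\widetilde X$ has split stabilizer, $y\in B_0(r_n)x$ and $F^n(y)\in B_0(r_n)F^n(x)$, then $y\in B_n(1/n)x$.
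\end{lemma}
\begin{proof}
For $g$ near the identity, write $|g|=\|\log g\|$. Such an element factors as $g^-g^cg^+$, with factors of norm $O(|g|)$. For $0\le k\le n$, the norms of $\phi^k$ on $\mf g^-\oplus\mf g^c$ and of $\phi^{-k}$ on $\mf g^c\oplus\mf g^+$ are $O(n^d)$.

Write $y=ux$ and $F^n(x)=vF^n(y)$, with $|u|,|v|\le r_n$. Put $p=v^cv^+$ and $w=\phi^{-n}(p)u$, so that $|w|=O(n^dr_n)$. Since $F$ is injective, the element
\[
\phi^{-n}(v)u=\left(\phi^{-n}(v^-)w^-\right)w^cw^+
\]
fixes $x$. Hence $w^+x=x$, and $y=gx$ with $g=\phi^{-n}(p)^{-1}w^-w^c$. For $0\le k\le n$, both factors of $\phi^k(g)=\phi^{k-n}(p)^{-1}\phi^k(w^-w^c)$ have norm $O(n^{2d}r_n)=O(n^{-2})$.
\end{proof}

The next lemma is Katok's argument \cite{katok}, which needs no compactness. For a partition $\mathcal P$, write $\mathcal P_n=\bigvee_{k=0}^{n-1}f^{-k}\mathcal P$.

\begin{lemma}\label{lem-katok}
Let $\mu$ be ergodic and $\eta<h_\mu(f)$. There are $r>0$ and Borel sets $Y_n$ with $\mu(Y_n)\to1$ such that $\mu(Y_n\cap B_n(r)x)\le e^{-n\eta}$ for all $x\in X$ and all large $n$.
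\end{lemma}
\begin{proof}
Take a finite Borel partition $\mathcal P$ with $\eta_1=h_\mu(f,\mathcal P)>\eta$, and let $\varepsilon>0$. Choose compact subsets of the atoms whose union $\Omega$ has measure greater than $1-\varepsilon$. Choose $r$ such that no element of $B_0(3r)$ moves a point of one of them into another. Let $Y_n$ be the set of points which spend at most $\varepsilon n$ of their first $n$ iterates outside $\Omega$ and whose atom in $\mathcal P_n$ has measure at most $e^{-n(\eta_1-\varepsilon)}$. By the ergodic and Shannon--McMillan--Breiman theorems, $\mu(Y_n)\to1$. The $\mathcal P$-names of length $n$ of two points of $Y_n\cap B_n(r)x$ differ in at most $2\varepsilon n$ places. So this set meets at most $\sum_{j\le2\varepsilon n}\binom nj|\mathcal P|^j$ atoms of $\mathcal P_n$, and the bound follows for small $\varepsilon$.
\end{proof}

In the other direction, we use a partition built from return times, as in \cite{mane}. The proof also applies to a translation of $S/\Lambda$ and the covering $S\to S/\Lambda$, for any Lie group $S$ and discrete subgroup $\Lambda$.

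\begin{lemma}\label{lem-mane}
If almost all ergodic components of an invariant measure $\mu$ have entropy at most $\eta$, then $\cN_n(\delta)\le e^{n\eta+o(n)}$ for every $0<\delta<1$.
\end{lemma}
\begin{proof}
Choose a compact set $\Omega\subset\widetilde X$ such that $Y=\sigma^{-1}(\Omega)$ has measure greater than $1-(1-\delta)/4$. There is a constant $c$ such that, for $k\ge1$, the set $F^k(\Omega)$ meets at most $e^{ck}$ of the sets $\Omega\gamma$. Indeed, fix a small $r$ and divide $\Omega$ into pieces of size $r\max(1,\|\phi\|)^{-k}$. The image of each piece under $F^k$ lies in some $B_0(r)y$. If this set meets $\Omega\gamma$, then $y\gamma^{-1}$ lies in the compact set $B_0(r)\Omega$. The number of such $\gamma$ is bounded independently of $y$, because the covering group acts properly.

Let $\tau$ be the first return time to $Y$. Let $\mathcal Q$ be the countable partition formed by $X\setminus Y$ and the sets $\{x\in Y:\tau(x)=k,\ \gamma_k(x)=\gamma\}$. By Kac's lemma, $\int_Y\tau\,d\mu\le1$. Hence the partition by the values of $\tau$ has finite entropy, and refining it to $\mathcal Q$ adds at most $c$. By the Shannon--McMillan--Breiman theorem, $-\frac1n\log\mu(\mathcal Q_n(x))$ converges almost everywhere to the entropy of $\mathcal Q$ for the ergodic component of $x$, which is at most $\eta$. So, for every $\varepsilon>0$ and large $n$, at most $e^{n(\eta+\varepsilon)}$ atoms of $\mathcal Q_n$ cover a subset of $Y\cap f^{-n}(Y)$ of measure at least $\delta$. On $Y\cap f^{-n}(Y)$, the atom of $x$ determines $\gamma_n(x)$, by the identity $\gamma_{k+j}(x)=\gamma_j(f^k(x))\,\psi^j(\gamma_k(x))$.
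\end{proof}

The three lemmas combine as follows.

\begin{proposition}\label{prop-count}
Let $\mu$ be an invariant measure such that $\sigma(x)$ has split stabilizer for almost every $x$. This always holds for the universal covering. Given $r>0$ and $0<\delta<1$, for large $n$ some set of measure at least $\delta/2$ is covered by $n^{O(1)}\cN_n(\delta)$ sets $B_n(r)x$. If $\mu$ is ergodic, then $\frac1n\log\cN_n(\delta)\to h_\mu(f)$.
\end{proposition}
\begin{proof}
The assertion on the universal covering is Proposition \ref{prop-split}, applied with each recurrent point as base point. Let $E$ realize $\cN_n(\delta)$, and let $\Omega\subset\widetilde X$ be compact with $\mu(\sigma^{-1}(\Omega))>1-\delta/4$. Consider the points $x$ such that $\gamma_n(x)\in E$, both $\sigma(x)$ and $\sigma(f^n(x))$ lie in $\Omega$, and $\sigma(x)$ has split stabilizer. They form a set of measure at least $\delta/2$. Divide $\Omega$ into pieces of size $r_n$, and sort these points according to $\gamma_n(x)$ and to the pieces containing $\sigma(x)$ and $\sigma(f^n(x))$. There are $n^{O(1)}\cN_n(\delta)$ classes. By (\ref{eq-cocycle}) and Lemma \ref{lem-ends}, each class lies in a set $B_n(1/n)x$. For ergodic $\mu$, Lemma \ref{lem-katok} now gives $\liminf\frac1n\log\cN_n(\delta)\ge h_\mu(f)$, and Lemma \ref{lem-mane} gives the opposite inequality.
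\end{proof}

We can now state the main result of the section, which has no hypothesis on the space or on the endomorphism.

\begin{theorem}\label{thm-homotopy}
Let $f$ be an affine map of a homogeneous space $X$ of a connected Lie group. Define $\gamma_n(x)\in\pi_1(X)$ by (\ref{eq-cocycle}), using any lift $F$ to the universal covering and any Borel section $\sigma$. For every ergodic measure $\mu$ and every $0<\delta<1$,
\[
h_\mu(f)=\lim_{n\to\infty}\frac1n\log\cN_n(\delta)
\]
\end{theorem}
\begin{proof}
Changing $F$ multiplies $\gamma_n$ on the right by an element that depends only on $n$. Changing $\sigma$ replaces $\gamma_n(x)$ by $b(f^n(x))^{-1}\gamma_n(x)f_*^n(b(x))$, where the Borel map $b:X\to\pi_1(X)$ takes finitely many values outside a set of arbitrarily small measure. So the validity of the formula for all $\delta$ does not depend on these choices. By Lemma \ref{lem-reduction}, the universal covering of $X_\phi$ injects into that of $X$. Choose $F$ preserving it and $\sigma$ sending $X_\phi$ into it. The result is then Proposition \ref{prop-count} for $f_\phi$.
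\end{proof}

\section{Topological entropy}\label{topological}

This last section proves the formulas announced in the introduction. We begin with the contribution of the fibers of $\pi:X\to X'$. For $x'\in X'$, let $\lambda_{x'}$ be the unique probability measure on the nilmanifold $\pi^{-1}(x')$ that is invariant under the identity component of the stabilizer of $x'$. By uniqueness, $g_*\lambda_{x'}=\lambda_{gx'}$ and $f_*\lambda_{x'}=\lambda_{f'(x')}$. The following proposition replaces Bowen's theorems on fibered maps \cite[Theorems 17 and 19]{bowen}, which require a compact base.

\begin{proposition}\label{prop-fibers}
Let $o$ be recurrent, let $\mu$ be an ergodic measure on $X_o$, and put $\mu'=\pi_*\mu$ and $\overline\mu=\int\lambda_{x'}\,d\mu'(x')$. Then $\overline\mu$ is invariant and
\[
h_\mu(f)\le h_{\overline\mu}(f)=h_{\mu'}(f')+m_f(o)
\]
\end{proposition}
\begin{proof}
Write $m=m_f(o)$ and $h'=h_{\mu'}(f')$. We claim that, for each compact set $\Omega'\subset\pi(X_o)$ and each small enough $r$,
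\begin{equation}\label{eq-volume}
\lambda_{\pi(y)}(B_n(r)y)=e^{-nm+O(\log n)}
\end{equation}
uniformly in $y\in\pi^{-1}(\Omega')$. Let $\mf g_y\subset\mf g_{\pi(y)}$ be the isotropy algebras. For $r$ small in terms of $\Omega'$, an element of $B_0(r)$ fixing $\pi(y)$ has its logarithm in $\mf g_{\pi(y)}$. Also, $Y\mapsto\exp(Y)y$ induces a chart of the fiber on the $r$-ball of $\mf g_{\pi(y)}/\mf g_y$, in which the density of $\lambda_{\pi(y)}$ is uniformly bounded above and below. So the left side of (\ref{eq-volume}) is comparable to the volume of the image in $\mf g_{\pi(y)}/\mf g_y$ of
\[
\{Y\in\mf g_{\pi(y)}:\|\phi^kY\|\le r \mbox{ for } 0\le k\le n\}
\]
Since $y\in X_o$ and $P$ preserves $\mf h$ and $\mf h'$, an element of $C$ maps $(\mf h,\mf h')$ to $(\mf g_y,\mf g_{\pi(y)})$. It is an isometry commuting with $\phi$, so we may compute this volume at $y=o$. Up to dilations by factors polynomial in $n$, the set is then the product of the balls of radii $r\min(1,\lambda^{-n})$ in the $\lambda$-eigenspaces of $\phi_h|_{\mf h'}$. This proves (\ref{eq-volume}).

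To bound $h_\mu(f)$, take $\Omega'$ with $\mu'(\Omega')>7/8$ and a small $r$. Apply Lemma \ref{lem-mane} and Proposition \ref{prop-count} to the universal covering of $X'$, with $\delta=1/2$. Keeping the sets that meet $\Omega'$ and recentering them, we cover a set of measure at least $1/8$ by $e^{nh'+o(n)}$ sets $B_n(3r)x'$ with $x'\in\Omega'$. In the fiber over each such $x'$, take a maximal family of points $y$ for which the sets $B_n(r)y$ are disjoint. By (\ref{eq-volume}), it has at most $e^{nm+o(n)}$ elements, and the sets $B_n(3r)y$ cover the fiber. Thus a set of $\mu$-measure at least $1/8$ is covered by $e^{n(h'+m)+o(n)}$ sets $B_n(9r)y$. As $r$ is arbitrarily small, Lemma \ref{lem-katok} gives $h_\mu(f)\le h'+m$.

The same bound applies to almost every ergodic component of $\overline\mu$, since these project to $\mu'$. Suppose that the components have entropy at most $\eta$ on an invariant set $I$ with $\overline\mu(I)>0$. It remains to show that $\eta\ge h'+m$. Let $\eta'<h'$, and let $Y_n$ be given by Lemma \ref{lem-katok} for $\mu'$ and $\eta'$. Take $\Omega'$ with $\mu'(\Omega')>1-\overline\mu(I)/8$. The intersection of a set $B_n(r)y$ with a fiber lies in $B_n(3r)z$ for some $z$ in that fiber. So, for small $r$ and every $y$, (\ref{eq-volume}) gives
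\[
\overline\mu\left(\pi^{-1}(Y_n\cap\Omega')\cap B_n(r)y\right)\le e^{-n(\eta'+m)+o(n)}
\]
By Lemma \ref{lem-mane} and Proposition \ref{prop-count}, applied to the normalized restriction of $\overline\mu$ to $I$, a set of $\overline\mu$-measure at least $\overline\mu(I)/4$ is covered by $e^{n\eta+o(n)}$ sets $B_n(r)y$. Hence $\eta\ge\eta'+m$, as required.
\end{proof}

We now obtain the formula for arbitrary homogeneous spaces. By Lemma \ref{lem-reduction}, the surjectivity assumption loses no invariant measure.

\begin{theorem}\label{thm-general}
Let $f$ be an affine map, with surjective endomorphism, of a homogeneous space $X$ of a connected Lie group. The group $\pi_1(X)$ has a largest virtually solvable normal subgroup $R$, which is virtually polycyclic. There are a semisimple Lie group $S$ and a Zariski dense discrete subgroup $\Lambda$, containing a copy of $\pi_1(X)/R$, with the following properties. For every recurrent point $x$:
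\begin{enumerate}
\item[(a)] The limit $m_f(x)=\lim\frac1n m(f^n_\#|_R)$ exists along return sequences, does not depend on the sequence, and is a partial sum of $m(d\phi)$.
\item[(b)] There are a closed invariant set $X_x\ni x$, an element $s\in S$, a compact subgroup $K$ commuting with $s$, and a continuous map $\Phi:X_x\to K\backslash S/\Lambda$ with $\Phi\circ f=s\circ\Phi$.
\item[(c)] If an ergodic measure $\nu$ of $s$ is the image of an invariant measure on $X_x$, then
\[
\max\{h_\mu(f):\Phi_*\mu=\nu\}=m_f(x)+h_\nu(s)
\]
\end{enumerate}
Consequently, $h(f)$ is the supremum of $m_f(x)+h_\nu(s)$ over all such $x$ and $\nu$, and is zero if there are none.
\end{theorem}
\begin{proof}
Take $x$ as the base point $o$. The assertions on $R$ and $\Lambda$ and part (a) are Propositions \ref{prop-radical}, \ref{prop-discrete} and \ref{prop-limit}. Put $s=\beta(\phi_h\phi_u)$ and $K=\beta(C\cap P)$, and consider
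\[
Z=\{(c,gH')\in C\times X':c^{-1}\Ad(g)\in P\}
\]
with the map $\widehat f(c,x')=(\phi_ec,f'(x'))$. The quotient of $Z$ by the compact group $C\cap P$ is $\pi(X_o)$. Define
\[
\Psi:Z\to S/\Lambda, \qquad \Psi(c,gH')=\beta(c^{-1}\Ad(g))\Lambda
\]
This is well defined, since $\beta(\Ad(H'))=\beta(\Gamma)$, and (\ref{eq-iterates}) gives $\Psi\circ\widehat f=s\circ\Psi$. So $\Psi$ induces a continuous map $\pi(X_o)\to K\backslash S/\Lambda$. Its composition with $\pi$ is the map $\Phi$ of (b).

For (c), let $\mu$ be an ergodic measure on $X_o$, and put $\mu'=\pi_*\mu$ and $\nu=\Phi_*\mu$. By ergodic decomposition and Proposition \ref{prop-fibers}, it suffices to show that $h_{\mu'}(f')=h_\nu(s)$. Since $\nu$ is a factor of $\mu'$, only $h_{\mu'}(f')\le h_\nu(s)$ needs proof. Lift $\mu'$ to an ergodic measure $\widehat\mu$ on $Z$, and put $\widehat\nu=\Psi_*\widehat\mu$. The compact group $K$ commutes with $s$, so $\widehat\nu$ is an isometric extension of $\nu$, and $h_{\widehat\nu}(s)=h_\nu(s)$.

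Let $\sigma$, $\gamma_n$ and $\cN_n$ refer to $\mu'$ and the covering $G/J\to X'$, whose group is $\Gamma/R_1$. By Proposition \ref{prop-split}, the points of $G/J$ lying over the image of a recurrent point of $f$ have split stabilizers. By Proposition \ref{prop-count},
\[
h_{\mu'}(f')=\lim_{n\to\infty}\frac1n\log\cN_n(1/2)
\]
Let $\sigma^S$, $\gamma_n^S$ and $\cN_n^S$ refer to $\widehat\nu$ and the covering $S\to S/\Lambda$. For $z=(c,x')\in Z$ with $\sigma(x')=gJ$, the element $\beta(c^{-1}\Ad(g))$ depends only on $z$, because $\beta(\Ad(J))$ is trivial. Write it as $\sigma^S(\Psi(z))b(z)$, with $b(z)\in\Lambda$. From (\ref{eq-iterates}) and (\ref{eq-cocycle}), we get
\[
\beta(\gamma_n(x'))=b(\widehat f^n(z))^{-1}\,\gamma_n^S(\Psi(z))\,b(z)\,\beta(\psi)^{-n}
\]
The map $b$ takes finitely many values outside a set of measure at most $1/8$, and $\beta$ has finite kernel on $\Gamma/R_1$. Hence $\cN_n(1/2)=O(\cN_n^S(3/4))$. Lemma \ref{lem-mane}, applied to $S/\Lambda$, gives $h_{\mu'}(f')\le h_{\widehat\nu}(s)$, and (c) is proved.

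The last assertion follows from (\ref{eq-vp}), since every ergodic measure is carried by $X_x$ for some recurrent point $x$.
\end{proof}

In the absence of free subgroups, the measures disappear from the formula, and we reach our main result.

\begin{theorem}\label{thm-main}
Let $X$ be a homogeneous space of a connected Lie group such that $\pi_1(X)$ has no nonabelian free subgroup, and let $f$ be any affine map of $X$. Then $\pi_1(X)$ is virtually polycyclic and every recurrent orbit is relatively compact. If $f$ has no recurrent point, then $h(f)=0$. Otherwise
\[
h(f)=\max_{x \text{ recurrent}}\ \lim_{f^n(x)\to x}\ \frac1n\, m(f^n_\#)
\]
This number is a partial sum of $m(d\phi)$, and it is the entropy of an invariant measure of compact support.
\end{theorem}
\begin{proof}
Proposition \ref{prop-radical}(c), applied to the identity map, shows that $\pi_1(X)$ is virtually polycyclic. By Lemma \ref{lem-reduction}, $X_\phi$ is then a closed submanifold, so $f$ and $f_\phi$ have the same recurrent points and return sequences. For large $n$, the image of $f^n_\#$ lies in the subgroup $\pi_1(X_\phi)$. By Lemma \ref{lem-mahler}, $m(f^n_\#)$ is the same for $f$ and $f_\phi$. So we may assume that $\phi$ is surjective.

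In Theorem \ref{thm-general}, the group $S$ is now trivial and $R=\pi_1(X)$. The limit in the statement is $m_f(x)$, which takes finitely many values, and the entropy of every ergodic measure is at most one of them. Conversely, let $x$ be recurrent. By Proposition \ref{prop-compact}, its orbit closure is compact, and so it carries an ergodic measure $\mu$. The measure $\overline\mu$ of Proposition \ref{prop-fibers} has compact support and entropy at least $m_f(x)$.
\end{proof}

The next corollary applies, for example, to every $G/H$ in which $H$ has finitely many components.

\begin{corollary}\label{cor-nilpotent}
Let $f$ be an affine map of a homogeneous space $X$ of a connected Lie group. If $\pi_1(X)$ is virtually nilpotent and $f$ has a recurrent point, then $h(f)=m(f_*)$, where $f_*$ is the induced endomorphism of $\pi_1(X)$.
\end{corollary}
\begin{proof}
The endomorphism $f_*$ is defined up to an inner automorphism, and $f^n_\#$ differs from $f_*^n$ by an inner automorphism. By Lemma \ref{lem-mahler}, $m(f^n_\#)=nm(f_*)$.
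\end{proof}

We finish by returning to Lie groups. The case $g=1$ of the following statement is formula (\ref{eq-patrao}), which has not been used above.

\begin{corollary}\label{cor-groups}
Let $\phi$ be a continuous endomorphism of a Lie group $G$, not necessarily connected, and let $f(x)=\phi(x)g$ with $g\in G$. If $f$ has a recurrent point, then
\[
h(f)=h\left(\phi|_{T(G_\phi)}\right)
\]
where $G_\phi=\phi^d(G_0)$ and $d=\dim G$. Otherwise $h(f)=0$.
\end{corollary}
\begin{proof}
Let $X$ be a component of $G$ containing a recurrent point. It has some period $p$, and $f^p$ is an affine map of the $G_0$-space $X$ with a recurrent point. The space $X_{\phi^p}$ is a coset of $G_\phi$. By Lemma \ref{lem-reduction} and Corollary \ref{cor-nilpotent}, $h(f^p|_X)=p\,m(\phi_*)$, where $\phi_*$ acts on $\Gamma=\pi_1(G_\phi)$. Every ergodic measure is carried by a cycle of such components, so $h(f)=m(\phi_*)$.

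The group $\Gamma$ lies in the center $Z$ of the universal cover of $G_\phi$. A power of the lift of $\phi$ belongs to the identity component of the automorphism group, and so acts trivially on the discrete group $Z/Z_0$. Hence $m(\phi_*)=m(\phi_*|_{\Gamma\cap Z_0})$. Finally, $\Gamma\cap Z_0$ is the fundamental group of the identity component of the center of $G_\phi$, and so of $T(G_\phi)$. The result follows from the formula for the entropy of a toral endomorphism.
\end{proof}

\end{document}
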